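\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ld}{\lambda}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}

\title[Regular Darboux transformations]{$\ZZ_\cN$ graded discrete integrable systems and their regular Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
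We study the Darboux transformations which take a positive bounded solution of a $\ZZ_\cN$ graded discrete integrable system to another such solution. No decay or periodicity is required of the seed, and the spectral values may be complex or repeated. We prove that every such transformation is a composition of transformations of the same kind of order at most $\max(2,\cN-1)$, and that this bound is attained for every $\cN$. For seeds without kinks, order two suffices and the factors are of six explicit types. This yields a necessary and sufficient condition, of Krein--Adler type, for the $N$-fold Darboux transformation to be regular. The regular multi-solitons on constant backgrounds are determined as an application.
\end{abstract}

\maketitle

\section{Introduction}

Many integrable lattice equations in two dimensions are reductions of the Hirota--Miwa equation, and they inherit its Lax pairs and Darboux transformations (DTs), see \cite{HJN16}. A large family was found by Fordy and Xenitidis \cite{FX17} from $\ZZ_\cN$ graded Lax pairs. It contains the discrete Korteweg--de Vries, Boussinesq and sine-Gordon equations, the lattice Gel'fand--Dikii hierarchy \cite{NPCQ92} and the periodic discrete Toda lattices.

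Exact solutions were obtained by Shi \cite{Shi19}, who constructed the $N$-fold DT of these systems and applied it to the seed $\tau=1$, and by Fu \cite{Fu19} through direct linearisation. Both constructions are algebraic. They do not tell whether the determinants in the denominators vanish or change sign, which is the lattice counterpart of a pole. In this paper we call a solution \emph{regular} if the fields in its Lax matrices are positive and bounded. Positivity is also the condition under which the ultradiscrete limit is taken \cite{HHIKTT01}.

For the Schr\"odinger operator, regularity of DTs is a classical subject. Krein \cite{Kre57} and Adler \cite{Adl94} determined which Wronskians of bound states have no zeros. Andrianov and Sokolov \cite{AS07,Sok09} factorised regular intertwining operators into regular ones of order one and two, for potentials which are positive near infinity and real factorisation energies which are non-positive. For the continuous Kadomtsev--Petviashvili equation and its Gel'fand--Dikii reductions, regular solitons on the zero background are described by total positivity \cite{KW12,HKL24}. We know of no corresponding result for the $\ZZ_\cN$ graded systems with a general seed.

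There are two obstacles:
(1) the spectral problem has rank $\cN$ and is not self-adjoint, so Sturm theory and the spectral theorem are not available;
(2) a general seed has neither asymptotic values nor a spectral curve.
We deal with both by constructing $\cN$ Weyl solutions for every non-real spectral value. They meet in pairs along $\cN-1$ real rays, and on each ray the problem behaves like one of second order. The starting point is the positivity of the minors of the Lax matrix. This was used by Kenyon, Okounkov and Sheffield \cite{KOS06} to prove that spectral curves of periodic dimer models are Harnack curves, and it underlies total positivity in loop groups \cite{LP12}. Our splitting for real spectral values is a discrete analogue of the Floquet bundles of cyclic feedback systems, see e.g. \cite{WZ14}.

The main results are the following.
\begin{itemize}
\item Every regular DT of a regular seed is a composition of regular DTs of order at most $\max(2,\cN-1)$ (Theorem \ref{T:fact}). The bound is sharp (Proposition \ref{P:sharp}), so the Schr\"odinger bound two fails for $\cN\geq4$.
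\item If the seed has no kink, the regular DTs are exactly the compositions of six basic ones of order one or two. This covers periodic and almost periodic seeds and their decaying perturbations.
\item For such seeds we give a necessary and sufficient condition for the $N$-fold DT of \cite{Shi19}, with distinct spectral values, to be regular (Theorem \ref{T:crit}).
\end{itemize}

The paper is organised as follows. Section \ref{S:ZN} recalls the Lax pairs and the DTs. Section \ref{S:Spec} develops the spectral theory of a regular seed. The regular DTs are classified in section \ref{S:DT}, and section \ref{S:Sol} treats exact solutions.

\section{$\ZZ_\cN$ graded discrete Lax pairs and Darboux transformations}\label{S:ZN}

\subsection{Lax pairs and regular solutions}

The Lax pairs of \cite{FX17} are
\begin{align*}
\Psi^{(l)}_{n+1,m}=p^{(l)}_{n,m}\Psi^{(l+\alpha)}_{n,m}+\ld\Psi^{(l+\alpha+r)}_{n,m},\qquad
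\Psi^{(l)}_{n,m+1}=q^{(l)}_{n,m}\Psi^{(l+\beta)}_{n,m}+\ld\Psi^{(l+\beta+r)}_{n,m},
\end{align*}
where $l\in\ZZ_\cN$ and $r\not\equiv0$. The change of variables used in \cite{Shi19,Fu19} for $r=1$ works for every $r$. Put $\phi(n,m,h)=\ld^h\Psi_{n,m}^{(l_0+rh-\alpha n-\beta m)}$ and relabel the fields accordingly. If $T$ denotes the shift $h\mapsto h+1$, we obtain
\begin{align}\label{Lax}
\phi(n+1,m,\cdot)=L_{n,m}\phi(n,m,\cdot),\quad \phi(n,m+1,\cdot)=M_{n,m}\phi(n,m,\cdot),\qquad L=T+p,\quad M=T+q.
\end{align}
With $\nu=\gcd(\cN,r)$, the values $l_0=0,\dots,\nu-1$ give $\nu$ independent copies of \eqref{Lax}, whose coefficients have period $\cN/\nu\geq2$ in $h$. Our results apply to each copy, so they cover the non-coprime case as well. From now on $\cN\geq2$ denotes the period.

The nonlinear system is $L_{n,m+1}M_{n,m}=M_{n+1,m}L_{n,m}$. As in \cite{Shi19} we fix the first integrals $\prod_hp=a_1^\cN$ and $\prod_hq=a_2^\cN$, where the products run over one period, and we take $a_1,a_2>0$. The quotient potential $v$ and the tau function are given by
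\begin{align*}
p=a_1\frac{v(n+1,m,h)}{v(n,m,h)},\qquad q=a_2\frac{v(n,m+1,h)}{v(n,m,h)},\qquad v=\frac{T\tau}{\tau}.
\end{align*}
A solution is \emph{regular} if $p$ and $q$ are positive and bounded on $\ZZ^3$. They are then bounded away from zero.

A regular solution has a \emph{kink} if, for some $h$ and $h'$, the ratio $v(n,m,h')/v(n,m,h)$ tends to zero exponentially both as $n\to+\infty$ and as $n\to-\infty$. This property does not depend on $m$. There is no kink if, for each $h$, the quantity $n^{-1}\ln|v(n,0,h)|$ has the same limit at both ends. This is so when $p$ is almost periodic in $n$, or differs from such a sequence by terms tending to zero.

\subsection{Darboux transformations}

A solution of \eqref{Lax} on $\ZZ^3$ is called a \emph{wave function}. It has \emph{multiplier} $\mu$ if $T^\cN\phi=\mu\phi$, so that $\mu=\ld^\cN$. Let $W$ be an $N$-dimensional real space of wave functions which is invariant under $T^\cN$. Suppose that the Casoratian $C=\det(T^{j-1}\theta_i)_{i,j=1}^N$ of a basis vanishes nowhere. Then at each $(n,m)$ there is a unique monic operator annihilating $W$,
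\begin{align*}
D=D_W=T^N+d_{N-1}T^{N-1}+\dots+d_0,\qquad d_0=(-1)^N\,TC/C,
\end{align*}
and its coefficients are periodic in $h$. The operator $D_{n+1,m}L_{n,m}$ annihilates $\ker D_{n,m}$, so it is divisible on the right by $D_{n,m}$. The same applies to $M$. Hence
\begin{align}\label{DT}
D_{n+1,m}L=\tilde LD,\quad D_{n,m+1}M=\tilde MD,\qquad
\tilde p=p\,\frac{d_0(n+1,m,h)}{d_0(n,m,h)},\quad \tilde q=q\,\frac{d_0(n,m+1,h)}{d_0(n,m,h)}.
\end{align}
The pair $(\tilde p,\tilde q)$ is a solution with $\tilde\tau=C\tau$. It has the same first integrals, since $\prod_hd_0$ is constant. We call $D$ a DT of order $N$, and say that it is \emph{regular} if $(\tilde p,\tilde q)$ is regular.

When $W$ is spanned by wave functions with multipliers $\ld_i^\cN$, this is the $N$-fold DT of \cite{Shi19}, up to a shift of the component index. Our definition also allows $T^\cN$ to have Jordan blocks on $W$.

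We shall use two simple facts. First, $L$ and $M$ map the kernels of $D$ at neighbouring sites isomorphically onto each other. Thus a wave function which is annihilated by $D$ everywhere belongs to $W$. Second, if an invariant subspace $W'\subset W$ defines a DT, then $D_W=D_{W''}D_{W'}$ with $W''=D_{W'}W$, and $C_W=C_{W''}C_{W'}$.

\begin{remark}\label{R:complex}
Complex spaces $W$ give no further real solutions. If $p,q,\tilde p,\tilde q$ are real, then $\re D+t\im D$ satisfies the intertwining relations \eqref{DT} for every $t$. At each site, the conditions that $d_0\neq0$ and that $L,M$ be injective on the kernel hold for $t=\ri$, and exclude finitely many values of $t$. They therefore hold at all sites for some real $t$. For this $t$ the kernels form a real space of wave functions defining a DT.
\end{remark}

\section{The spectral problem of a regular solution}\label{S:Spec}

In this section we fix $m$ and study $\phi(n+1,\cdot)=L_n\phi(n,\cdot)$. An estimate is called \emph{uniform} if it depends only on $\cN$, on the upper and lower bounds of $p$, and on $\mu$. The first integral is not used before subsection \ref{S:gap}.

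Let $X_\mu$ be the space of sequences with multiplier $\mu\neq0$. We identify it with $\CC^\cN$ through the entries $h=0,\dots,\cN-1$. For $0\leq k\leq\cN$, the \emph{$k$th ray} is the half-line $s=(-1)^k\mu>0$. Rays with different $k$ are regarded as different, and those with $0<k<\cN$ are called \emph{inner}.

\subsection{Floquet spaces}

\begin{proposition}\label{P:real}
For real $\mu\neq0$ there is a decomposition $X_\mu=\bigoplus_kP_k(n;\mu)$, over those $k$ with $(-1)^k\mu>0$, with the following properties.
\begin{enumerate}
\item[(i)] $L_nP_k(n)\subset P_k(n+1)$, with equality for $k<\cN$. The decomposition extends holomorphically to a uniform complex neighbourhood of $\mu$.
\item[(ii)] $P_0$ and $P_\cN$ are lines. They are spanned by a positive and an alternating sequence respectively, with uniformly bounded ratios of neighbouring entries.
\item[(iii)] For $0<k<\cN$, $P_k$ is a plane. The Casoratian of a real basis of solutions in $P_k$ has constant sign in $(n,h)$. For $0\leq h\leq\cN$ it is uniformly comparable with the norm of their exterior product. A real element of $P_k$ without zeros changes sign $k$ times per period.
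\item[(iv)] If $k<k'$, then solutions in $P_{k'}$ decay exponentially relative to those in $P_k$ as $n\to+\infty$, and grow relative to them as $n\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix of $L_n$ has $p$ on the diagonal, $1$ above it, and $\mu$ in the lower left corner. Let $(-1)^{j-1}\mu>0$. For $0<j<\cN$, each non-zero minor of order $j$ consists of one term, which carries the sign $(-1)^{j-1}$ exactly when it contains $\mu$. So $\Lambda^jL_n$ is non-negative. This is also true for $j=0,\cN$.

The diagonal of $\Lambda^jL_n$ is positive, and any $j$-subset of $\ZZ_\cN$ can be reached from any other by unit moves. Hence products of sufficiently many factors are uniformly positive. Birkhoff's theorem \cite{Bir57} states that such matrices contract the Hilbert metric by a uniform factor. It gives vectors $f_j(n)$ and covectors $g_j(n)$, with uniformly positive entries of sum one, such that
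\begin{align}\label{Birk}
\Lambda^j(L_{n'-1}\cdots L_n)=\rho_{n,n'}\big(f_j(n')g_j(n)+O(\kappa^{n'-n})\big),\qquad \rho_{n,n'}>0,\quad \kappa<1.
\end{align}
Up to positive factors, $\Lambda^jL_n$ maps $f_j(n)$ to $f_j(n+1)$ and pulls $g_j(n+1)$ back to $g_j(n)$.

Let $p^{[K]}$ be equal to $p$ for $|n|\leq K$ and to $1$ otherwise. For complex $\mu$ off the $j$th ray, let $F_j^0$ and $G_j^0$ be spanned by the sequences $\ld^h$, $\ld^\cN=\mu$, with $|\arg\ld|<j\pi/\cN$ and $|\arg\ld|>j\pi/\cN$ respectively. Then $\dim F_j^0=j$, and $F_j^0$ is the dominant subspace of $T+1$. Define $F_j^{[K]}(n)$ by propagating $F^0_j$ forward from $n\leq-K$, and $G_j^{[K]}(n)$ by pulling $G_j^0$ back from $n>K$. For real $\mu$, the Perron--Frobenius theorem shows that their Pl\"ucker vector and covector are the $f_j$ and $g_j$ of $p^{[K]}$.

By \eqref{Birk}, products of a fixed large number of factors act projectively on the simplex with derivative at most $1/4$. For $\mu$ in a uniform complex neighbourhood they therefore map a complex neighbourhood of the simplex into itself, with Lipschitz constant $1/2$ (cf. \cite{Rue79}). The same holds for their transposes. So $F_j^{[K]}$ and $G_j^{[K]}$ converge there, as $K\to\infty$, to holomorphic subspaces $F_j$ and $G_j$ represented by $f_j$ and $g_j$. Since $g_jf_j$ is bounded below, these are uniformly transverse. Moreover $F_j\subset F_{j+2}$ and $G_j\supset G_{j+2}$. We set
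\[
P_k=F_{k+1}\cap G_{k-1},\qquad G_{-1}=F_{\cN+1}=X_\mu .
\]
This gives the decomposition, (i) and (ii).

The Pl\"ucker vector of $P_k$ is the contraction of $f_{k+1}$ with $g_{k-1}$. Its coordinate with indices $(0,1)$ is
\[
\sum_{J\subset\{2,\dots,\cN-1\},\ |J|=k-1}(g_{k-1})_J\,(f_{k+1})_{\{0,1\}\cup J},
\]
which is uniformly positive. The same is true for any indices $(h,h+1)$, because $\Lambda^{k\pm1}T$ are non-negative monomial matrices. The operator $\Lambda^2L_n$ maps this contraction to a positive multiple of the next one. This proves the statements on the Casoratian.

By the Gantmacher--Krein theorem \cite{GK02}, a vector in a $j$-dimensional space with positive Pl\"ucker coordinates has at most $j-1$ sign changes, and a vector without zeros annihilated by such a space has at least $j$. So an element of $P_k$ without zeros has $k-1$ or $k$ sign changes on $0\leq h<\cN$. The number on $0\leq h\leq\cN$ has the parity of $k$, and hence equals $k$.

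Finally let $x\in F_j(n)$ and $y\in G_j(n)$ be unit vectors, and complete $x$ to an orthonormal basis $x,x_2,\dots,x_j$ of $F_j(n)$. Apply \eqref{Birk} to $x\wedge x_2\wedge\dots\wedge x_j$ and to $y\wedge x_2\wedge\dots\wedge x_j$, which is annihilated by $g_j(n)$. By uniform transversality at $n'$, the images of $x$ and $y$ satisfy
\begin{align}\label{dom}
\|y(n')\|/\|x(n')\|=O(\kappa^{n'-n}).
\end{align}
This implies (iv).
\end{proof}

For a solution $\phi$ we write $w=T\phi/\phi$, so that $\phi(n+1,h)/\phi(n,h)=p+w$. For an inner ray and any site $(n,h)$, the map $\phi\mapsto(\phi(n,h),\phi(n,h+1))$ identifies $P_k$ with $\CC^2$. We call this map a \emph{frame}. The matrices relating neighbouring frames are holomorphic near the ray, and are uniformly bounded together with their inverses. On the ray they are real with positive determinant. Real directions in $P_k$ thus form an oriented circle, with coordinate $w$ and angle $\arctan w$ in each frame.

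\subsection{Weyl solutions}

We call a non-real $\mu$ \emph{rational} if $\arg\mu\in\pi\mathbb{Q}$.

\begin{proposition}\label{P:Weyl}
For non-real $\mu$ there is a basis $\theta^{(1)},\dots,\theta^{(\cN)}$ of the solutions with multiplier $\mu$, holomorphic in $\mu$, with the following properties.
\begin{enumerate}
\item[(i)] At every site, with $c>0$ depending only on $\cN$ and the bounds of $p$,
\begin{align}\label{Pick}
\frac{(-1)^{j-1}}{\im\mu}\,\frac{\im w^{(j)}}{1+|w^{(j)}|^2}\geq\frac{c}{1+|\mu|^2}.
\end{align}
\item[(ii)] For rational $\mu$, the ratio $\|\theta^{(j+1)}(n)\|/\|\theta^{(j)}(n)\|$ decays exponentially as $n\to+\infty$ and grows exponentially as $n\to-\infty$.
\item[(iii)] Near the $k$th ray, $P_k$ is spanned by $\theta^{(k)}$ and $\theta^{(k+1)}$, with $\theta^{(0)}$ and $\theta^{(\cN+1)}$ omitted.
\end{enumerate}
\end{proposition}

\begin{proof}
By conjugation we may assume $\im\mu>0$. Let $\ld_j$ be the $\cN$th root of $\mu$ with $(j-1)\pi<\cN|\arg\ld_j|<j\pi$. Then $(-1)^{j-1}\im\ld_j>0$. For the seed $p^{[K]}$, Cramer's rule gives a solution $\theta\in F_j^{[K]}\cap G_{j-1}^{[K]}$ which is holomorphic in $\mu$. It is non-zero whenever the intersection is a line.

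Let $\mu$ be rational, and choose $t$ with $\mu^t>0$. Regard $p^{[K]}$ as having period $t\cN$, and denote by primes the spaces of Proposition \ref{P:real} for this period and the multiplier $\mu^t$. We have $|\arg\ld_j|=k\pi/(t\cN)$ with $k$ even and $0<k<t\cN$. Comparing the arguments of the roots gives
\[
F^{[K]}_{j-1}\subset F'_{k-1},\qquad F^{[K]}_j\subset F'_{k+1},\qquad G^{[K]}_{j-1}\subset G'_{k-1},\qquad G^{[K]}_j\subset G'_{k+1}.
\]
Hence $F^{[K]}_{j-1}\cap G^{[K]}_{j-1}=0$, so $\theta\neq0$ and $\theta\notin F^{[K]}_{j-1}$. Also $\theta\in P'_k$.

The solutions $\theta$ and $\bar\theta$ lie in different eigenspaces of $T^\cN$. They therefore span $P_k'$ and are uniformly transverse. By Proposition \ref{P:real}(iii), $|\theta|^2\im w$ has constant sign and is comparable with $\|\theta(n)\|^2$. So $w$ lies in a compact subset of one open half-plane, independent of $n$, $h$ and $K$. This is the half-plane of $\ld_j$, because $w\to\ld_j$ as $n\to-\infty$.

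The function $w$ is meromorphic in $\mu$, and rational $\mu$ are dense. By the open mapping theorem, $w$ takes its values in this open half-plane for all $\mu$ with $\im\mu>0$. The bound at $\mu=\ri$ and the Schwarz--Pick lemma now give \eqref{Pick}, uniformly in $K$. Normalise $\theta(0,0)=1$ and let $K\to\infty$ along a subsequence, using Montel's theorem. The limit is $\theta^{(j)}$. Property (ii) is the limit of \eqref{dom} for $F'_{k+1}$ and $G'_{k+1}$.

The functions $n^{-1}\ln|\theta^{(j)}(n,0)/\theta^{(j+1)}(n,0)|$ are harmonic in $\mu$ and locally uniformly bounded. Every limit as $n\to+\infty$ is positive at rational $\mu$, and hence everywhere by the minimum principle. So the $\theta^{(j)}$ have different growth and are linearly independent. Near the real axis, passing to the limit gives $\theta^{(i)}\in F_j$ for $i\leq j$ and $\theta^{(i)}\in G_j$ for $i>j$. This proves (iii).
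\end{proof}

We call the $\theta^{(j)}$ the \emph{Weyl solutions}. By (ii) and continuity they are unique up to scalar factors. For an inner ray and $\im s>0$, we put $\theta_+=\theta^{(k+1)}$ and $\theta_-=\theta^{(k)}$. In every frame, $w_+(s)$ and $-w_-(s)$ map the upper half-plane into itself.

\subsection{Intertwining operators and gaps}\label{S:gap}

Let $p$ and $\tilde p$ be positive and bounded, with the same first integral. An \emph{intertwiner} of order $N$ is a sequence $D_n$ of monic operators in $T$ of order $N$, with real periodic coefficients, such that $D_{n+1}L_n=\tilde L_nD_n$. Its determinant on $X_\mu$ is a polynomial of degree $N$ in $\mu$. It is independent of $n$, since $\det L_n=\det\tilde L_n$. We do not assume that the coefficients are bounded.

\begin{lemma}\label{L:int}
An intertwiner maps $\theta^{(j)}$ to a multiple of $\tilde\theta^{(j)}$, and $P_k$ into $\tilde P_k$. For an inner ray, let $\sD(s)$ be its matrix on $P_k$ in a frame, and put $\delta_k(s)=\det\sD(s)$. Then $\delta_k>0$ for large $s$.
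\end{lemma}

\begin{proof}
In the variables $\ld^{-h}\phi(h)$, the operator $T$ becomes $\ld\Sigma$ with $\Sigma$ the cyclic permutation matrix. Let $c$ bound $p$ and $\tilde p$. On a circle $|\ld|=R>c$, the intertwining relation gives
\[
\|D_n\|\leq\|D_0\|\Big(\frac{R+c}{R-c}\Big)^{|n|}.
\]
As $R$ is arbitrary, Cauchy's formula shows that the coefficients of $D_n$ grow more slowly than any exponential. So does $D_n^{-1}$ on $X_\mu$ if $\det D(\mu)\neq0$.

For such a rational $\mu$, the solutions $D\theta^{(j)}$ are therefore ordered as in Proposition \ref{P:Weyl}(ii). Expand them in the basis $\tilde\theta^{(i)}$. The order at $+\infty$ shows that the smallest index in the expansion increases strictly with $j$, so it equals $j$. The order at $-\infty$ shows the same for the largest index. Thus $D\theta^{(j)}$ is a multiple of $\tilde\theta^{(j)}$. By continuity this holds for all non-real $\mu$, and $DF_j\subset\tilde F_j$, $DG_j\subset\tilde G_j$ for real $\mu$.

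In the variables $s^{-h/\cN}\phi(h)$, a positive multiple of $\Lambda^{k\pm1}D_0$ tends to a permutation matrix as $s\to\infty$. Hence for large $s$ it maps $f_{k+1}$ to a positive multiple of $\tilde f_{k+1}$, and pulls $\tilde g_{k-1}$ back to a positive multiple of $g_{k-1}$. Taking contractions gives $\delta_k>0$.
\end{proof}

The sign and the orders of the zeros of $\delta_k$ do not depend on the frame.

We call an open interval $J$ of an inner ray a \emph{gap} if $w_\pm$ extend meromorphically across $J$, with values in $\mathbb{RP}^1$, and $w_+\neq w_-$ on $J$. This does not depend on the frame either. By \eqref{Pick}, the angle of $w_+$ increases along $J$ and that of $w_-$ decreases. Their speeds are bounded below uniformly in the frame, and locally uniformly in $s$.

Let $A(s)$ be the closed arc of directions running in the positive sense from $w_+$ to $w_-$, and let $B(s)$ be the other closed arc. In each frame, $A(s)$ shrinks and $B(s)$ grows as $s$ increases. At the end points of $J=(s_2,s_1)$ we define, in any frame,
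\[
A(s_1)=\bigcap_{s\in J}A(s),\qquad B(s_2)=\bigcap_{s\in J}B(s)\quad(\text{if }s_2>0).
\]
We write $\theta\in A(s)$ if $\theta$ is a non-zero real solution in $P_k$ whose direction lies in $A(s)$, and similarly for $B$.

\begin{lemma}\label{L:gap}
Let $D$ be an intertwiner with $\delta_k<0$ on $J=(s_2,s_1)$, where $0\leq s_2<s_1<\infty$. Then $J$ is a gap. If $\sD(s_1)$ has rank one, its kernel lies in $A(s_1)$. If $s_2>0$ and $\sD(s_2)$ has rank one, its kernel lies in $B(s_2)$.
\end{lemma}

\begin{proof}
Let $s=t+\ri\ve$ with $t\in J$. Let $x$ be a unit vector representing $\theta_+$ in a frame, and put $y=\sD(s)x$. By Lemma \ref{L:int},
\[
0<\im(\bar y_1y_2)=\delta_k(t)\im(\bar x_1x_2)+O(\ve),\qquad \im(\bar x_1x_2)>0 .
\]
Hence $\im w_+/(1+|w_+|^2)=O(\ve)$, locally uniformly in $t$. The reflection principle, applied to $(w_+-\ri)/(w_++\ri)$, continues $w_+$ across $J$. The same argument applies to $w_-$, and $\tilde w_\pm$ are the images of $w_\pm$ under $\sD$.

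If $w_+$ met $w_-$, it would cross it in the positive sense. Since $\sD$ reverses orientation, $\tilde w_+$ would then cross $\tilde w_-$ in the negative sense, which is impossible. So $J$ is a gap for both seeds, and $\sD(s)$ maps $A(s)$ onto $\tilde B(s)$.

Suppose that the kernel of $\sD(s_1)$ lies outside $A(t)$ for some $t\in J$. Then $\sD(s)A(s)\subset\sD(s)A(t)$ shrinks to a point as $s\uparrow s_1$. But $\tilde B(s)$ grows, a contradiction. The statement at $s_2$ is symmetric.
\end{proof}

The next lemma deals with repeated spectral values. Let $\theta(s),\theta^\perp(s)$ be a positively oriented basis of $P_k$, real analytic near a point $s_0$ of an inner ray. Write $\theta_\pm\propto\theta+y_\pm(s)\theta^\perp$.

\begin{lemma}\label{L:chain}
The limits $\ell_\pm=\lim_{\ve\downarrow0}y_\pm(s_0+\ri\ve)/(\ri\ve)$ exist, where an infinite limit is read as $\pm\infty$. They satisfy $-\infty\leq\ell_-<\ell_+\leq\infty$. If $\ell_+\leq0$ or $\ell_-\geq0$, then the Casoratian of $\theta(s_0)$ and $\partial_s\theta(s_0)$ has constant sign and uniformly bounded ratios at neighbouring sites.
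\end{lemma}

\begin{proof}
Let $x$ and $x^\perp$ represent the basis in some frame. Rotate the frame so that $x_2(s_0)=0$; this preserves \eqref{Pick}. Put $\omega=\partial_s(x_2/x_1)(s_0)$. The Casoratian at this site is $|x(s_0)|^2\omega$.

The function $-1/w_+$ maps the upper half-plane into itself. By its Herglotz representation, $\ri\ve/w_+(s_0+\ri\ve)$ has a limit $1/\omega_+\in[0,\infty)$. By \eqref{Pick}, $\omega_+\geq c$ with a uniform $c>0$. Similarly we obtain $\omega_-\in[-\infty,-c]$. From $y_\pm=(w_\pm x_1-x_2)/(x_2^\perp-w_\pm x_1^\perp)$ we get
\[
\ell_\pm=(\omega_\pm-\omega)\,x_1/x_2^\perp,\qquad x_1/x^\perp_2>0\quad\text{at }s_0 .
\]
This proves the first claim.

The numbers $\ell_\pm$ do not depend on the frame. So $\ell_+\leq0$ implies $\omega\geq c$ in all frames, and $\ell_-\geq0$ implies $\omega\leq-c$ in all frames. In either case $C$ has constant sign and $|C|\geq c|x|^2$. Passing to a neighbouring frame multiplies $C$ by a bounded factor and adds $O(|x|^2)$. Hence the ratios are bounded.
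\end{proof}

\begin{remark}\label{R:transport}
Where $\delta_k>0$, an intertwiner maps gaps to gaps, $A$ to $\tilde A$ and $B$ to $\tilde B$, and preserves $\ell_\pm$. In particular, $M_{\cdot,m}$ is an intertwiner from $p(\cdot,m)$ to $p(\cdot,m+1)$. Its determinant vanishes only at $\mu=(-a_2)^\cN$. The kernel there is alternating, so it is $P_\cN$. Thus the Weyl solutions, and the solutions in $P_k$ with $k<\cN$, extend uniquely to wave functions on $\ZZ^3$. Gaps, arcs and the numbers $\ell_\pm$ are independent of $m$.
\end{remark}

\section{Regular Darboux transformations}\label{S:DT}

\subsection{Basic Darboux transformations}

We call the following spaces of wave functions, and their DTs, \emph{basic}:
\begin{enumerate}
\item[(B1)] the span of a non-zero wave function in $P_0$ or $P_\cN$;
\item[(B2)] the span of $\theta\in A(s_1)$, where $(0,s_1)$ is a gap;
\item[(B3)] the span of the real and imaginary parts of a Weyl solution;
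\item[(B4)] a plane $P_k$, at a point of an inner ray;
\item[(B5)] the span of $\theta_1\in A(s_1)$ and $\theta_2\in B(s_2)$, where $(s_2,s_1)$ is a gap and $s_2>0$;
\item[(B6)] the span of $\theta(s_0)$ and $\partial_s\theta(s_0)$ as in Lemma \ref{L:chain}, with $\ell_+\leq0$ or $\ell_-\geq0$.
\end{enumerate}
Types (B3), (B5) and (B6) correspond to the second-order operators of types I, II and III in \cite{AS07}.

\begin{proposition}\label{P:basic}
Let the seed be regular. Then the basic spaces other than (B2) define regular DTs. So does (B2) if the seed has no kink. These DTs preserve the absence of kinks.
\end{proposition}

\begin{proof}
By \eqref{DT} it is enough to show that $C\neq0$, that the sign of $d_0$ depends only on $h$, and that $|d_0|$ is bounded above and below. The statement on kinks then follows from $\tilde v=\pm d_0v$.

For (B1) and (B4) these properties are contained in Proposition \ref{P:real}. For (B3) they follow from $C=|\theta|^2\im w$ and \eqref{Pick}, and for (B6) from Lemma \ref{L:chain}.

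For (B5), fix $s_2<t<t'<s_1$. In every frame $\theta_1\in A(t')$ and $\theta_2\in B(t)$, and these arcs are a uniformly positive angle apart. So $|C|$ is comparable with the product of the norms of the two frame vectors, and its neighbouring ratios are bounded. Now move $\theta_1$ continuously through the arcs $A(s)$, $s>t$, to an interior point of $A(t)$. Move $\theta_2$ through the arcs $B(s)$, $s<t$, to an interior point of $B(t)$. During this deformation $C$ does not vanish at any site. At the end it is the Casoratian of a basis of $P_k$, so it has constant sign.

It remains to treat (B2). We fix $m$ and proceed in four steps.

\emph{Step 1: a Harnack inequality.}
Let $I\subset\ZZ_\cN$ be non-empty and proper. A real solution has \emph{pattern} $I$ if $-p<w<0$ for $h\in I$ and $w>0$ for $h\notin I$. Then $Y=|\phi|$ satisfies
\[
pY(n,h)=Y(n+1,h)+Y(n,h+1)\quad(h\in I),\qquad Y(n+1,h)=pY(n,h)+Y(n,h+1)\quad(h\notin I).
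\]
The value of $Y$ on the left is at least a constant times each value on the right. These inequalities lead forward in $n$ on $I$, backward in $n$ off $I$, and from each $h$ to $h+1$. Modulo the period, they join any site to its neighbours by chains of bounded length. So the ratios of $Y$ at neighbouring sites are uniformly bounded. In particular, for some $\eta>0$,
\begin{align}\label{Harnack}
\eta\leq p+w\leq(1-\eta)p\quad(h\in I),\qquad (1+\eta)p\leq p+w\leq\eta^{-1}\quad(h\notin I).
\end{align}
If the pattern holds on a half-line in $n$, the same is true away from its end.

\emph{Step 2: the pattern at infinity.}
For $s\in(0,s_1)$ choose real representatives $\theta_\pm$, continuous in $s$, with positive Casoratian. The complex solution $\theta_++\ri\theta_-$ has both $w$ and $p+w$ in the upper half-plane. It therefore has an argument $\vartheta(n,h;s)$ which is continuous in $s$ and whose increments in $n$ and in $h$ lie in $(0,\pi)$.

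Since $w_+$ makes less than a full turn along the gap, $\theta_+(n,h;s)$ vanishes for at most one $s$. Hence $\vartheta(n,h;s)$ varies by at most $2\pi$ along the gap.

Fix $K$. In the variables $s^{-h/\cN}\phi$, the operator $L_n$ equals $\diag(p)+O(s^{1/\cN})$. So for small $s$, the largest entry of $\theta_+$ at $n=-K$ keeps its sign until $n=K$. For the corresponding $h\in\{0,\dots,\cN-1\}$, the argument grows by less than $\pi$ between $n=-K$ and $n=K$. It follows that
\[
\vartheta(K,0;t)-\vartheta(-K,0;t)<(\cN+5)\pi
\]
for every $t\in(0,s_1)$ and every $K$.

Fix $t$. Since $\vartheta$ is bounded and strictly increasing in $n$, each $\theta_+(n,h;t)$ has a constant non-zero sign near $n=+\infty$ and near $n=-\infty$. Thus $\theta_+(t)$ has patterns $I_+$ and $I_-$ near the two ends, and both have $k$ elements. If $I_+\neq I_-$, take $h\in I_+\setminus I_-$ and $h'\in I_-\setminus I_+$. By Step 1, $v(n,h')/v(n,h)$ then decays exponentially at both ends, which is a kink. Hence $I_+=I_-=I$.

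\emph{Step 3: small $s$.}
Define $\chi(n,h)>0$, periodic in $h$, as follows. Put $\chi(0,h)=1$. For large $|n|$, let $\chi(n+1,h)/\chi(n,h)$ be the corresponding ratio for $\theta_+(t)$. For the remaining $n$, let it be $p/2$ on $I$ and $2p$ off $I$. The ratios of $\chi$ at neighbouring sites are bounded.

Choose signs $\epsilon_h$ with $\epsilon_{h+1}=-\epsilon_h$ exactly when $h\in I$. For small complex $s$ put $\sigma=s^{1/\cN}$ and $\phi=\epsilon_h\sigma^h\chi\Phi$. Then $\Phi$ is periodic in $h$, and the linear problem becomes
\begin{align*}
\Phi(n,h)&=\xi^{-1}\big(\Phi(n+1,h)+\sigma\zeta\,\Phi(n,h+1)\big)&&(h\in I),\\
\Phi(n+1,h)&=\xi\,\Phi(n,h)+\sigma\zeta\,\Phi(n,h+1)&&(h\notin I),
\end{align*}
where $\xi=p\chi(n,h)/\chi(n+1,h)$ and $\zeta=\chi(n,h+1)/\chi(n+1,h)$. Write this as $\Phi=\cK\Phi$. By \eqref{Harnack}, $\cK$ has norm at most some $\kappa<1$ on bounded functions when $|s|$ is small.

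Put $|\Phi(n)|=\max_h|\Phi(n,h)|$. Every solution satisfies $|\Phi(n)|\leq\kappa\max(|\Phi(n-1)|,|\Phi(n+1)|)$. Consequently, a solution is bounded at $+\infty$ if and only if $|\Phi(n+1)|\leq\kappa|\Phi(n)|$ for all $n$. Call such solutions stable. The solutions which are bounded at $-\infty$ are characterised in the same way and are called unstable.

Prescribe $\Phi(0,h)$ for $h\notin I$ and solve on $n\geq0$ by contraction. As $L_n$ is invertible for small $s$, this gives $\cN-k$ independent stable solutions. Likewise there are $k$ independent unstable ones. For rational $\mu$, Proposition \ref{P:Weyl}(ii) now forces $\theta_+=\theta^{(k+1)}$ to be stable and $\theta_-=\theta^{(k)}$ to be unstable. Both conditions are closed, so they hold for small real $s>0$ as well.

\emph{Step 4: conclusion.}
For such $s$, the operator $\cK$ has positive coefficients. Apply $\sum_{i\geq0}\cK^i$ to the indicator function of the site $(n_0,0)$. The result is bounded and positive, satisfies $\Phi\geq\cK\Phi$, and solves the equation away from that site. Normalise it at the origin and let $n_0\to-\infty$. By the inequalities of Step 1, a subsequence converges to a positive stable solution. The corresponding $\phi$ has pattern $I$.

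Decompose $\phi$ according to Proposition \ref{P:real}. Its component of lowest index dominates as $n\to+\infty$. Since the entries of $\phi$ are comparable, this component eventually has the same signs as $\phi$, so its index is $k$. At $-\infty$ we find in the same way that the highest index is $k$. Thus $\phi\in P_k$, and being stable it is a multiple of $\theta_+$. Letting $n_0\to+\infty$ instead shows that $\theta_-$ also has pattern $I$.

The ratio $|\theta_-/\theta_+|$ is unbounded as $n\to+\infty$, so $w_->w_+$ at some site. This then holds at all sites, because $\theta_+\theta_-$ and the Casoratian $\theta_+\theta_-(w_--w_+)$ both have constant sign. In every frame, $A(s)$ is therefore the interval $[w_+,w_-]$. It lies in $(-p,0)$ for $h\in I$ and in $(0,\infty)$ for $h\notin I$. Since $A(s_1)\subset A(s)$, the given $\theta$ has pattern $I$.

By Step 1, $|d_0|=|w|$ is uniformly bounded above and below. Finally, $v(n,h')/v(n,h)\to0$ as $n\to+\infty$ for all $h\in I$ and $h'\notin I$. This property determines $I$ and is independent of $m$. So the sign of $d_0$ depends only on $h$.
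\end{proof}

\subsection{$N$-fold Darboux transformations}

\begin{theorem}\label{T:fact}
Let $D$ be a regular DT, of any order, of a regular seed.
\begin{enumerate}
\item[(i)] $D=D'D_r\cdots D_1$, where each $D_i$ is a regular basic DT of the preceding solution, and $D'$ is the identity or a regular DT of order at most $\cN-1$.
\item[(ii)] If the seed has no kink, $D'$ can be taken to be the identity. In this case the regular DTs are exactly the compositions of basic DTs.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D=D_W$ have order $N\geq1$. We show that $W$ contains a basic subspace, which can be chosen not of type (B2) if $N\geq\cN$. When this subspace defines a regular DT, we divide $D$ by it on the right. The quotient is a DT of smaller order between regular solutions. The theorem then follows by induction from Proposition \ref{P:basic}.

By Lemma \ref{L:int}, $D$ is diagonal in the Weyl bases and block diagonal with respect to the $P_k$. If $\det D$ has a non-real zero, then $D$ annihilates a Weyl solution, and $W$ contains a space (B3). If $D$ vanishes on a whole space $P_k$ at some real $\mu$, then $W$ contains a space (B1) or (B4).

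Otherwise, the $N$ zeros of $\det D$, counted with multiplicity, are the zeros of the functions $\delta_k$ on the inner rays, and $\sD$ has rank one at each of them. Take a ray on which $\delta_k$ has zeros, and let $s_1$ be the largest. By Lemma \ref{L:int}, $\delta_k>0$ for $s>s_1$.

Suppose first that $s_1$ is a multiple zero. Then $\delta_k=\varkappa(s-s_1)^2+O((s-s_1)^3)$ with $\varkappa\geq0$. Let $x(s)$ be a column of the adjugate of $\sD(s)$ with $x(s_1)\neq0$. Then $\sD x=\delta_ke$ for a constant vector $e$. The corresponding wave function $\theta(s)$ satisfies $D\theta=O((s-s_1)^2)$, so $\theta(s_1)$ and $\partial_s\theta(s_1)$ belong to $W$.

Choose a real analytic $x^\perp$ with $\det(x,x^\perp)=1$. Then $\det(\sD x^\perp,-e)=1$, so $(\sD x^\perp,-e)$ is a positively oriented basis of $\tilde P_k$. Since $\sD(x+y_\pm x^\perp)=y_\pm\sD x^\perp+\delta_ke$, in this basis we have
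\[
\tilde y_\pm=-\delta_k/y_\pm .
\]
If $\ell_-<0<\ell_+$, then $\tilde\ell_\pm=-\varkappa/\ell_\pm$, and so $\tilde\ell_+\leq0\leq\tilde\ell_-$. This contradicts Lemma \ref{L:chain} for $\tilde p$. Hence $\ell_+\leq0$ or $\ell_-\geq0$, and $W$ contains a space (B6).

Suppose next that $s_1$ is simple. Let $s_2$ be the next zero of $\delta_k$, or $s_2=0$ if there is none. Then $\delta_k<0$ on $(s_2,s_1)$. By Lemma \ref{L:gap}, $W$ contains a space (B5) if $s_2>0$, and a space (B2) if $s_2=0$.

We are forced to take (B2) only when each of the $\cN-1$ inner rays carries at most one zero, counted with multiplicity. In that case $N\leq\cN-1$.
\end{proof}

For distinct spectral values, regularity can be read off from the seed without passing through the intermediate solutions.

\begin{theorem}\label{T:crit}
Let the seed be regular and have no kink. Let $\theta_1,\dots,\theta_N$ be non-zero wave functions with distinct multipliers $\mu_i$. Assume that those with real $\mu_i$ are real and that the others occur in conjugate pairs. Then the Casoratian vanishes nowhere and the $N$-fold DT is regular if and only if the following conditions hold.
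\begin{enumerate}
\item[(i)] If $\mu_i$ is not real, $\theta_i$ is a multiple of a Weyl solution.
\item[(ii)] If $\mu_i$ is real, $\theta_i$ lies in a single space $P_k$.
\item[(iii)] For each inner ray, number the wave functions on it as $\theta_{(1)},\dots,\theta_{(r)}$ so that their coordinates satisfy $s_1>\dots>s_r$, and put $s_{r+1}=0$. Then for each odd $i\leq r$, the interval $(s_{i+1},s_i)$ is a gap and $\theta_{(i)}\in A(s_i)$. If moreover $i<r$, then $\theta_{(i+1)}\in B(s_{i+1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be regular. Its determinant has the $N$ simple zeros $\mu_i$, and its kernel on $X_{\mu_i}$ is spanned by $\theta_i$. Lemma \ref{L:int} gives (i) and (ii). It also shows that $\delta_k<0$ on $(s_{i+1},s_i)$ for odd $i$. Lemma \ref{L:gap} then gives (iii).

Conversely, the conditions express $W$ as a direct sum of spaces of types (B1), (B2), (B3) and (B5). The gaps attached to the summands on any one ray have disjoint closures. By Proposition \ref{P:basic}, the first summand defines a regular DT $D_1$, and the new seed has no kink.

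The operator $D_1$ is injective on the other summands. Its functions $\delta_k$ are positive for large $s$ and have simple zeros only at its own spectral values. They are therefore positive on the closures of the other gaps. By Lemma \ref{L:int} and Remark \ref{R:transport}, the images of the other summands are basic spaces of the same types, with the same gaps. Induction completes the proof.
\end{proof}

\section{Exact solutions}\label{S:Sol}

\subsection{Constant seeds}

Take $p=c_h>0$ and $q=c_h+b>0$, with $c_h$ periodic and $b$ constant. The plane waves
\[
e(z)=z^n(z+b)^m\prod_{j=0}^{h-1}(z-c_j)
\]
have multiplier $Q(z)=\prod_{j=0}^{\cN-1}(z-c_j)$. Let $\gamma_1\geq\dots\geq\gamma_\cN$ be the numbers $c_h$ in decreasing order.

If $\gamma_{k+1}<\gamma_k$, the polynomial $(-1)^kQ$ is positive and strictly log-concave on $(\gamma_{k+1},\gamma_k)$. Let $s_k^*$ be its maximum there. For $0<s\leq s_k^*$, let $z_+(s)\leq z_-(s)$ be the points of this interval at which it equals $s$. If $\gamma_{k+1}=\gamma_k$, put $s_k^*=0$.

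\begin{proposition}\label{P:const}
For this seed, let $\theta_1,\dots,\theta_N$ be as in Theorem \ref{T:crit}. The $N$-fold DT is regular if and only if each $\theta_i$ is one of the following:
\begin{enumerate}
\item[(a)] a multiple of $e(z)$, where $Q(z)$ is not real or $z$ is real and outside $[\gamma_\cN,\gamma_1]$;
\item[(b)] a combination $\xi\,e(z_+(s))+\eta\,e(z_-(s))$ with $0<s\leq s_k^*$ for some $0<k<\cN$, where $(-1)^{j-1}\xi\eta\geq0$ if $s$ is the $j$th largest value used for this $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The spaces $P_k$ and the Weyl directions are determined by the seed, so they do not depend on $n$ and are invariant under $L$. The eigenspaces of $L$ on $X_\mu$ are the lines spanned by the $e(z)$ with $Q(z)=\mu$. Hence the Weyl solutions are the plane waves.

For real $z$, counting sign changes shows that $e(z)$ lies in $P_k$, where $k$ is the number of $c_h$ greater than $z$. On a gap, $\theta_\pm$ are two independent real plane waves in $P_k$, so $s<s_k^*$. Conversely, for $s<s_k^*$ the plane $P_k$ is spanned by $e(z_\pm)$, with $z_+$ increasing and $z_-$ decreasing. So $(0,s_k^*)$ is a gap and $\theta_\pm=e(z_\pm)$. The arcs $A$ and $B$ are given by $\xi\eta\geq0$ and $\xi\eta\leq0$. Theorem \ref{T:crit} now applies.
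\end{proof}

For instance, $N=1$ gives the regular one-soliton solution
\[
\tilde v\propto v\,\frac{T\theta}{\theta},\qquad \theta=e(z_+)+\rho\,e(z_-),\qquad \rho>0 .
\]
Positive solitons of this form are familiar from the theory of box-ball systems \cite{HHIKTT01}. Proposition \ref{P:const} shows that, for distinct spectral values, no other choice of wave functions is regular.

The seed $\tau=1$ used in \cite{Shi19} has $p=a_1$ and $q=a_2$, and it carries no regular solitons at all.

\begin{corollary}
Let a DT of any order, with arbitrary complex or repeated spectral values, map the seed $p=a_1$, $q=a_2$ to a regular solution. Then $\tilde p=a_1$ and $\tilde q=a_2$.
\end{corollary}

\begin{proof}
By Remark \ref{R:complex} we may assume that the DT is real. On the inner rays, $w_\pm=s^{1/\cN}e^{\pm\ri k\pi/\cN}$ is not real. So there are no gaps, and always $\ell_\pm=\pm\infty$. The only basic spaces are (B1), (B3) and (B4). They are spanned by plane waves, have constant $d_0$, and return the seed. The claim follows from Theorem \ref{T:fact}(ii).
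\end{proof}

This statement concerns all components together. A single component, such as $u^{(0)}=\partial_x\ln\tau^{(0)}$ for $\cN=2$ in \cite{Shi19}, may still be free of singularities.

\subsection{Seeds with kinks}

\begin{proposition}\label{P:sharp}
For every $\cN\geq2$, some regular seed has a regular DT of order $\max(2,\cN-1)$ which is not a composition of regular DTs of lower order.
\end{proposition}

\begin{proof}
A space (B3) has no real invariant line. This settles $\cN=2$.

Let $\cN\geq3$, $b>0$ and $\gamma_1>\dots>\gamma_\cN>0$. Divide the $\gamma_i$ into two groups according to the parity of $i$. For a group $x_1>\dots>x_r$ with real weights $\rho_i\neq0$, put
\[
E_i=\rho_ix_i^n(x_i+b)^m,\qquad \psi_i=E_i+E_{i+1}\quad(i<r),\qquad \psi_r=E_r .
\]
Let $t_j$ be the Casoratian of $\psi_1,\dots,\psi_j$ with respect to the shift $S$ in $n$, and let $t_0=1$. Then $t_r$ is a constant multiple of $E_1\cdots E_r$. For $j<r$, the Cauchy--Binet formula gives
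\begin{align}\label{tj}
t_j=\pm\sum_{i=1}^{j+1}V_{ji}\prod_{i'\leq j+1,\ i'\neq i}E_{i'},
\end{align}
with positive Vandermonde constants $V_{ji}$. For $0\leq j<r$ define
\begin{align}\label{pj}
p_j=\frac{t_{j+1}(n+1,m)\,t_j(n,m)}{t_{j+1}(n,m)\,t_j(n+1,m)},\qquad
q_j=\frac{t_{j+1}(n,m+1)\,t_j(n,m)}{t_{j+1}(n,m)\,t_j(n,m+1)} .
\end{align}
Listing the first group and then the second gives $\cN$ components $p$ and $q$. By \eqref{tj} they are positive and bounded if the weights have constant sign within each group. For the seed we take all weights equal to one.

Let $H_j$ be the monic operator in $S$ of order $j$ which annihilates $\psi_1,\dots,\psi_j$. Comparing kernels and evaluating on $\psi_{j+1}$ gives
\[
SH_j=H_{j+1}+p_jH_j,\qquad H_j|_{m\to m+1}\,(S+b)=H_{j+1}+q_jH_j,\qquad H_r=\prod_{i=1}^r(S-x_i).
\]
Put $e_z=z^n(z+b)^m$. Let $\phi(z)$ have the components $H_je_z$ on the first group, and $\prod_{i\ \mathrm{odd}}(z-\gamma_i)H_je_z$ on the second. Extend it with the multiplier $\prod_i(z-\gamma_i)$. Then $\phi(z)$ solves \eqref{Lax}. The operator $L_{n,m+1}M_{n,m}-M_{n+1,m}L_{n,m}$ has order at most one and annihilates every $\phi(z)$, so it vanishes. Thus $(p,q)$ is a regular solution.

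Consider the DT defined by $\phi(z_1),\dots,\phi(z_N)$, with distinct real $z_i$, and put $R(z)=\prod_i(z-z_i)$. Since $T=S-p$ on wave functions, its Casoratian can be computed with $S$ in place of $T$. At the component $j$ of a group, it is a constant multiple of $\Delta/t_j$, where $\Delta$ is the Casoratian of $\psi_1,\dots,\psi_j,e_{z_1},\dots,e_{z_N}$. Eliminating the $e_{z_i}$ with the operator $R(S)$, we obtain
\[
C=\mathrm{const}_h\cdot e_{z_1}\cdots e_{z_N}\,\tilde t_j/t_j,
\]
where $\tilde t_j$ is formed with the weights $R(x_i)$. So the new solution is \eqref{pj} with these weights.

Now take $N=\cN-1$ and $z_k\in(\gamma_{k+1},\gamma_k)$, with distinct multipliers. The sign of $R(\gamma_i)$ is $(-1)^{i-1}$, which is constant on each group. So this DT is regular.

Any proper right factor corresponds to a non-empty proper subset of the $z_k$. For some $i$, this subset contains exactly one of $z_i$ and $z_{i+1}$. Its polynomial $R'$ then has opposite signs at $\gamma_i$ and $\gamma_{i+2}$. Hence in one of the groups $R'(x_1)R'(x_{j+1})<0$ for some $j<r$. By \eqref{tj}, the corresponding $\tilde t_j$ has opposite signs as $n\to+\infty$ and as $n\to-\infty$. If all the new fields \eqref{pj} were defined and positive, every $\tilde t_j$ would have constant sign in $n$. So this factor is not a regular DT.
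\end{proof}

For $\cN\geq4$, this also shows that the hypothesis on kinks in Theorem \ref{T:fact}(ii) cannot be dropped.

\section{Conclusions}

We have described the Darboux transformations between positive bounded solutions of the $\ZZ_\cN$ graded discrete integrable systems. They factorise into regular transformations of order at most $\max(2,\cN-1)$, and this bound is sharp. For seeds without kinks the factors are of six basic types, and the regularity of the $N$-fold transformation with distinct spectral values is decided by the Weyl solutions and the gaps of the seed. On a constant background the answer is explicit, and regular solitons arise in this way only when the components of the background are not all equal.

Several cases are not covered. For seeds with kinks we have bounded the order of the irreducible factors but have not classified them. We have not treated the spectral value $\ld=0$, the degenerate systems of \cite{FX17} with $a_1a_2=0$, or the real forms in which the components of $p$ have different signs. In the last case the minors of the Lax matrix are no longer non-negative, and a different method is needed.

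\end{document}
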